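\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\def\CC{\mathbb C}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\BP{\mathbf P}
\def\KK{\mathcal K}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\newtheorem{lem}{LEMMA}[section]
\newtheorem{theo}[lem]{THEOREM}
\newtheorem{coro}[lem]{COROLLARY}
\newtheorem{prop}[lem]{PROPOSITION}

\begin{document}
\title[Bergman projection on the intersection of two balls]
{The Bergman kernel and projection on the intersection of two balls in $\CC^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We expand the Bergman kernel of an intersection of two balls in $\CC^n$, find
the optimal half-plane for the exponents when $n=2$, and determine the spaces
$L^p_s$, $s\ge0$, $1<p<\infty$, on which the Bergman projection is bounded.
In $\CC^2$ the condition is $s<2/p$. In each higher dimension even $L^p$
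boundedness can fail.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

Let $B_1,B_2$ be balls in $\CC^n$, $n\ge2$, whose boundaries cross
transversally, and let $\Omega=B_1\cap B_2$. In suitable coordinates
$z=(z',z_n)$ we have
\begin{equation}\label{E:normal}
\Omega=\{z;\ z_n-|z|^2\in S\},\qquad S=\{re^{iv};\ r>0,\ v\in J\},
\end{equation}
where $J=(-\alpha,\beta)$, $\alpha,\beta>0$ and $\alpha+\beta<\pi$. The
spheres have a common complex tangent hyperplane at the two points $q_0=0$ and
$q_1=(0,1)$. Put
\[
\psi_1(v)=\frac{\sin(\alpha+v)}{\sin\alpha},\qquad
\psi_2(v)=\frac{\sin(\beta-v)}{\sin\beta},\qquad \psi=\min\{\psi_1,\psi_2\},
\]
\[
F_m(\xi)=\int_J\psi(v)^m e^{-v\xi}\,dv,
\]
and
\[
H=\min\{|\Im\xi|;\ F_m(\xi)=0\text{ for some integer }m\ge n-1\}.
\]

Our first result concerns the Bergman kernel $K_\Omega$.

\begin{theo}\label{T:kernel}
\begin{enumerate}
\item[i)] If $\zeta\in\Omega$, then $K_\Omega(\cdot,\zeta)$ continues
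holomorphically across $\partial\Omega\setminus\{q_0,q_1\}$.
\item[ii)] As $z\to q_0$ (and symmetrically at $q_1$),
\[
K_\Omega(z,\zeta)\sim\sum_l (z')^{\nu_l}z_n^{\gamma_l}P_l(\log z_n,\zeta),
\]
with multi-indices $\nu_l$, polynomials $P_l(\cdot,\zeta)$, and exponents
satisfying
\[
\min_l\Bigl(\Re\gamma_l+\frac{|\nu_l|}2\Bigr)=\frac{H-n-1}{2}.
\]
\item[iii)] $H>\max\bigl\{3,\sqrt{3\pi(n-1)/2}\bigr\}$. For $n=2$ this gives
$\Re\gamma_l>-\nu_l/2$, and then the infimum of $H$ over all $\alpha,\beta$
equals $3$.
\item[iv)] For each $n\ge3$ there are $\alpha,\beta$ with $H<n+1$. For fixed
$\alpha,\beta$ we have $H=O(\sqrt n)$ as $n\to\infty$.
\end{enumerate}
\end{theo}

For $n=2$, part (i) and the existence of the expansion form the main theorem
of Barrett and Vassiliadou \cite{BV}. They obtain the half-plane
$\Re\gamma_l>-1-\nu_l/2$, and their remainder estimate is for $\zeta$ in a
compact subset of $\Omega$. Part (iii) gains a full unit and is best possible.
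The precise expansion, Theorem \ref{T:main}, is uniform up to the boundary in
both variables.

That uniformity helps us to pass from the kernel to the Bergman projection
$\BP$. Let $L^p_s(\Omega)$ be the Sobolev (Bessel potential) space, with norm
$\|\cdot\|_{s,p}$. We call $\BP$ bounded on $L^p_s$ if
$\|\BP f\|_{s,p}\le C\|f\|_{s,p}$ on the dense subspace
$C^\infty(\overline\Omega)$.

\begin{theo}\label{T:proj}
Let $s\ge0$ and $1<p<\infty$. Then $\BP$ is bounded on $L^p_s(\Omega)$ if and
only if
\[
s<\frac2p\qquad\text{and}\qquad
\Bigl|\,s+(n+1)\Bigl(\frac12-\frac1p\Bigr)\Bigr|<\frac H2 .
\]
\end{theo}

The two theorems combine to give the following.

\begin{coro}
\begin{enumerate}
\item[i)] In $\CC^2$, whatever the radii and the angle, $\BP$ is bounded on
$L^p_s$ exactly when $s<2/p$. In particular it is bounded on $L^p$ for
$1<p<\infty$.
\item[ii)] For every $n\ge2$, $\BP$ is bounded on $L^2_s$ exactly when $s<1$.
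\item[iii)] For every $n\ge3$ there is an intersection of two balls on which
$\BP$ is unbounded on $L^p$ for large $p$. For fixed $\alpha,\beta$ the
interval of $L^p$ boundedness has length comparable to $n^{-1/2}$ as
$n\to\infty$.
\end{enumerate}
\end{coro}

The general $L^2$ theory on Lipschitz domains with a plurisubharmonic defining
function reaches Sobolev order $1/2$; see \cite{MS}. In the other direction,
\cite{BV} shows that for each $s>3/2$ \emph{some} pair of balls in $\CC^2$ has
$K_\Omega(\cdot,\zeta)\notin L^2_s$; a Sobolev irregularity example with
polydiscs is in \cite{CZ}. The obstruction at $s=2/p$ is of a different kind.
It occurs for \emph{every} pair of balls, however smooth
$K_\Omega(\cdot,\zeta)$ may be. The $L^p$ estimates of \cite{HZ} on transversal
intersections concern the $\bar\partial$-Neumann and canonical solution
operators and do not give boundedness of $\BP$; see the survey \cite{Z}.
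Restricted $L^p$ ranges are known on the Lie ball \cite{BB}, which is convex,
and on non-smooth worm domains \cite{KP}.

The coordinates of \S\ref{S:coord} and the Fourier representation and residue
method of \S\ref{S:Bker} are those of \cite{BV}, which builds on \cite{Ba}.
The functions $F_m$ are studied in \S\ref{S:FL}. In \S\ref{S:diag} we
estimate the kernel where the expansion does not apply, and \S\ref{S:reg}
contains the proof of Theorem \ref{T:proj}. Constants implied by $\lesssim$
and $\approx$ may depend on $n,\alpha,\beta$ and on fixed exponents.

\section{Normal form and projective transformation}\label{S:coord}

The complex line through the centers cuts the spheres in two circles, and
these cross at two points. A translation, a unitary map and a dilation move
the two points to $q_0$ and $q_1$. The centers become
$(0,\frac12+\frac i2\cot\alpha)$ and $(0,\frac12-\frac i2\cot\beta)$ with
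$\alpha,\beta\in(0,\pi)$. We number the balls so that
$\cot\alpha+\cot\beta>0$, that is, $\alpha+\beta<\pi$. Then $B_i=\{r_i>0\}$,
where
\[
r_1=\Re z_n+\cot\alpha\,\Im z_n-|z|^2,\qquad
r_2=\Re z_n-\cot\beta\,\Im z_n-|z|^2 .
\]
This is \eqref{E:normal}. (The parameters of \cite{BV} are
$r=\sin\alpha/\sin\beta$ and $|\theta|=\pi-\alpha-\beta$.) The map
$z\mapsto(\overline{z'},1-\overline{z_n})$ preserves $\Omega$ and exchanges
$q_0$ and $q_1$.

The projective map $w=z/(1-z_n)$ carries $\Omega$ onto
\[
U=\{w;\ w_n-|w'|^2\in S\}.
\]
Following it by $t'=w'/\sqrt{w_n}$, $t_n=u+iv=\log w_n$, we get a biholomorphic
map $\Psi$ of $\Omega$ onto
\[
D=\{t;\ v\in J,\ \rho(t)>0\},\qquad \rho(t):=\psi(v)-|t'|^2 .
\]
Set $N(z)=z_n(1-z_n)$, with the square root $N^{1/2}=1/(2\cosh(t_n/2))$. Then
\[
t'=N^{-1/2}z',\qquad \det\Psi'=N^{-(n+1)/2},\qquad
r_i=|N|\,(\psi_i(v)-|t'|^2).
\]

Let $\delta$ be the distance to $\partial\Omega$ and let $d=r_1+r_2$. By
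transversality, $d$ is comparable on $\Omega$ to the distance to the edge
$\partial B_1\cap\partial B_2$. Since $\overline J\subset(-\pi,\pi)$,
\begin{equation}\label{E:sizes}
|N|\approx e^{-|u|},\qquad \delta\approx\min\{r_1,r_2\}=|N|\rho,\qquad
\delta\lesssim d\lesssim|N| .
\end{equation}
For smooth $g$ on $D$ the chain rule gives
\begin{equation}\label{E:chain}
\bigl|\nabla^k\bigl(N^{-\frac{n+1}2}\,g\circ\Psi\bigr)\bigr|\lesssim
|N|^{-\frac{n+1}2-k}\sum_{l\le k}|\nabla^l g|\circ\Psi .
\end{equation}
We shall often use that $\psi_1,\psi_2,\psi$ are positive, concave and
Lipschitz on $J$. Also $\log\psi+v^2/2$ is concave, because
$(\log\psi_i)''\le-1$.

\section{The Bergman kernel and its expansion}\label{S:Bker}

For $t=\Psi(z)$ and $\tau=\Psi(\zeta)$ write
\[
\lambda=\langle t',\tau'\rangle,\qquad
\sigma=\tfrac12(t_n-\overline{\tau_n}),\qquad b=\Im\sigma,\qquad
\Delta=\psi(b)-|\lambda| .
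\]
Concavity of $\psi$ gives
\begin{equation}\label{E:mid}
\Delta\ge\tfrac12(\rho(t)+\rho(\tau)),
\end{equation}
so $(\lambda,\sigma)$ lies in
$\mathcal T=\{(\lambda,\sigma)\in\CC^2;\ b\in J,\ \Delta>0\}$.

Decompose the Bergman space of $D$ by the degree $j$ of homogeneity in $t'$,
and put $m=j+n-1$. On the ball $|t'|^2<\psi$, the homogeneous polynomials of
degree $j$ have reproducing kernel
$\pi^{1-n}\frac{m!}{j!}\lambda^j\psi^{-m}$. By Plancherel's theorem, the
Bergman kernel of the strip $\RR+iJ$ with weight $\psi^m$ is
$\frac1{4\pi}\int_\RR e^{i\sigma\xi}F_m(\xi)^{-1}d\xi$; see \cite[\S1]{Ba} and
\cite[\S4]{BV}. Hence
\begin{gather}
K_\Omega(z,\zeta)=N(z)^{-\frac{n+1}2}\,\overline{N(\zeta)}{}^{-\frac{n+1}2}\,
K_D(t,\tau),\label{E:tran}\\
K_D(t,\tau)=\KK_n(\lambda,\sigma):=\frac1{4\pi^n}\sum_{j\ge0}
\frac{(j+n-1)!}{j!}\,\lambda^j
\int_\RR\frac{e^{i\sigma\xi}\,d\xi}{F_{j+n-1}(\xi)} .\label{E:series}
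\end{gather}
Note that
\begin{equation}\label{E:sym}
\KK_n=\pi^{2-n}\partial_\lambda^{\,n-2}\KK_2,\qquad
\overline{\KK_n(\lambda,\sigma)}=\KK_n(\bar\lambda,-\bar\sigma).
\end{equation}

The next lemma is proved in \S\ref{S:FL}.

\begin{lem}\label{L:F}
Let $m\ge1$ and $x,y\in\RR$.
\begin{enumerate}
\item[i)] If $|y|\le\frac12(m+|x|)^{1/3}$, then $|F_m(x+iy)|\ge\frac12F_m(x)$.
\item[ii)] If $b\in J$ and $0\le l\le m$, then
\[
\psi(b)^{m-l}e^{-bx}\le C_l\,(m+|x|)^{l+1}F_m(x).
\]
\end{enumerate}
\end{lem}

On a compact subset of $\mathcal T$ we have
$|\lambda|\le(1-\epsilon)\psi(b\pm\epsilon)$ for some $\epsilon>0$. Applying
(ii) at $b\pm\epsilon$ we find there
\begin{equation}\label{E:conv}
|\lambda|^{m-1}e^{-bx}/F_m(x)\lesssim(1-\epsilon)^me^{-\epsilon|x|}(m+|x|)^2 .
\end{equation}
Thus the series for $\KK_2$, and with it that for $\KK_n$, converges to a
holomorphic function on $\mathcal T$.

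By (i), the $F_m$ together have only finitely many zeroes in any horizontal
strip. Each $F_m$ does have a zero. Otherwise, being of exponential type, it
would equal $e^{A+B\xi}$, whereas it tends to $0$ at both ends of the imaginary
axis. The zeroes are symmetric about the real axis. So $H$ is well defined,
and it is attained in the lower half-plane.

\begin{theo}\label{T:main}
Let $h>0$, and suppose that no $F_m$ with $m\ge n-1$ vanishes on the line
$\Im\xi=-h$. Then
\[
\KK_n(\lambda,\sigma)=\sum_{j\ge0}\
\sum_{\substack{F_{j+n-1}(\xi)=0\\ -h<\Im\xi<0}}
\lambda^je^{i\sigma\xi}P_{j,\xi}(\sigma)+R_h(\lambda,\sigma).
\]
The sum is finite, and $P_{j,\xi}$ is a nonzero polynomial whose degree is the
order of the zero minus one. The function $R_h$ and each of its derivatives are
$O(e^{h\Re\sigma})$ uniformly on $\mathcal T\cap\{\Re\sigma\le-1\}$. Through
\eqref{E:tran}, this expands $K_\Omega(z,\zeta)$ uniformly for all
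$z,\zeta\in\Omega$ with
$\bigl|\frac{z_n}{1-z_n}\bigr|\le e^{-2}\bigl|\frac{\zeta_n}{1-\zeta_n}\bigr|$.
\end{theo}

\begin{proof}
In the integral containing $F_m$, move the contour to the curve
\[
\xi=x-iy_m(x),\qquad y_m(x)=\max\{h,\tfrac12(m+|x|)^{1/3}\}.
\]
The vertical segments contribute nothing in the limit, by Lemma \ref{L:F}(i)
and the exponential decay of $e^{-bx}/F_m(x)$. The zeroes crossed are exactly
those with $-h<\Im\xi<0$, and their residues give the stated sum.

On the new contour $|F_m(\xi)|\ge c_hF_m(x)$. This follows from Lemma
\ref{L:F}(i) when $m+|x|\ge8h^3$, and from compactness otherwise. For
$\Re\sigma\le-1$ we also have
\[
|e^{i\sigma\xi}|=e^{-bx+y_m(x)\Re\sigma}\le e^{-bx}e^{h\Re\sigma}e^{h-y_m(x)} .
\]
Differentiate term by term, and use $|\lambda|\le\psi(b)$ and Lemma
\ref{L:F}(ii). Any fixed derivative of $R_h$ is then bounded by
\[
Ce^{h\Re\sigma}\sum_{m\ge1}\int_\RR(m+|x|)^Ce^{-\frac12(m+|x|)^{1/3}}dx
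\lesssim e^{h\Re\sigma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:kernel}, parts (i) and (ii)]
The map $\Psi$ is holomorphic near $\overline\Omega\setminus\{q_0,q_1\}$. By
\eqref{E:mid}, $(\lambda,\sigma)\in\mathcal T$ for $t\in\overline D$ and
$\tau\in D$. This proves (i). Next,
\[
N^{-\frac{n+1}2}\lambda^je^{i\sigma\xi}=\langle z',\tau'\rangle^j\,
z_n^{\frac{i\xi-j-n-1}2}(1-z_n)^{\frac{-i\xi-j-n-1}2}
e^{-i\overline{\tau_n}\xi/2}.
\]
Expand the powers and logarithms of $1-z_n$ in Taylor series, and recall that
$|z'|^2\lesssim|z_n|$ on $\Omega$. This gives the expansion in (ii), with
$\Re\gamma_l+|\nu_l|/2\ge(H-n-1)/2$. Equality holds for the leading terms
coming from pairs $(j,\xi)$ with $\Im\xi=-H$. These cannot cancel, since
different pairs give different $(|\nu_l|,\gamma_l)$.
\end{proof}

We record for later use that the leading terms are really present along a ray.

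\begin{lem}\label{L:lower}
There are $\tau=(\tau',0)\in D$, $c>0$ and points $t^l=(\tau',u_l)$, with
$u_{l+1}\le u_l-1<-1$, such that $|K_D(t^l,\tau)|\ge ce^{Hu_l/2}$ for all
$l\ge1$.
\end{lem}

\begin{proof}
Take $h$ slightly larger than $H$ and $t=(\tau',u)$, so that
$\lambda=|\tau'|^2$ and $\sigma=u/2$. As $u\to-\infty$,
\[
e^{-H\sigma}\KK_n=\sum_{\Im\xi=-H}e^{i\sigma\Re\xi}
\sum_j\lambda^jP_{j,\xi}(\sigma)+o(1).
\]
Choose $\lambda\in(0,1)$ so that some inner sum is not identically zero. A
nonzero exponential polynomial with real frequencies does not tend to $0$.
\end{proof}

In view of Theorem \ref{T:kernel}(iii) and (iv), it follows that in $\CC^2$
each $K_\Omega(\cdot,\zeta)$ is continuous on $\overline\Omega$ and vanishes at
$q_0,q_1$, while for $n\ge3$ it can be unbounded.

\section{Estimates and zeroes of the Fourier--Laplace transforms}\label{S:FL}

In this section $\psi$ is extended by zero outside $J$.

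\begin{proof}[Proof of Lemma \ref{L:F}]
(i) Let $V$ be the variance of the probability density
$\psi^me^{-xv}/F_m(x)$. Centering at the mean and using
$\cos\theta\ge1-\theta^2/2$, we get
\[
|F_m(x+iy)|\ge(1-y^2V/2)F_m(x).
\]
The density is $e^{-mv^2/2}$ times a log-concave function, so $V\le1/m$ by the
Brascamp--Lieb inequality \cite{BL}. If $x>0$, the density of
$\theta=v+\alpha$ is $\theta^me^{-x\theta}$ times a nonincreasing function,
since $\psi(\theta-\alpha)/\theta$ is nonincreasing. Its second moment is
therefore at most that of the Gamma density. This gives
$V\le(m+1)(m+2)/x^2\le6m^2/x^2$. For $x<0$ use $\theta=\beta-v$. Thus
\[
V^{-1/2}\ge\max\Bigl\{\sqrt m,\frac{|x|}{\sqrt6\,m}\Bigr\}
\ge\max\Bigl\{m,\frac{|x|}{\sqrt6}\Bigr\}^{1/3}\ge\tfrac12(m+|x|)^{1/3}.
\]

(ii) Let $\epsilon=1/(1+m+|x|)$ and integrate only over the points
$v=(1-\epsilon)b+\epsilon\theta$, $\theta\in J$. There
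$\psi(v)\ge\max\{(1-\epsilon)\psi(b),\epsilon\psi(\theta)\}$ and
$e^{-xv}\ge e^{-\pi-bx}$. Hence
\[
F_m(x)\ge e^{-\pi-1}\epsilon^{l+1}\psi(b)^{m-l}e^{-bx}\int_J\psi^l .\qedhere
\]
\end{proof}

\begin{lem}\label{L:gauss}
If $F_m(\xi)=0$, then $|\Im\xi|>\pi/|J|$ and $|\Im\xi|>\sqrt{3\pi m/2}$.
\end{lem}

\begin{proof}
Let $h=|\Im\xi|>0$, $\ell=\pi/(2h)$ and $f(v)=\psi(v)^me^{-v\Re\xi}$. Then
\begin{equation}\label{E:cos}
\int_\RR f(c+y)\cos hy\,dy=0\qquad\text{for all }c\in\RR .
\end{equation}
Taking for $c$ the midpoint of $J$ shows, as in \cite{BV}, that $|J|>2\ell$.

Since $f$ vanishes at both ends of $J$, we can now choose $c$ with
$f(c-\ell)=f(c+\ell)>0$. The function $g(y)=f(c+y)e^{my^2/2}$ is log-concave
and takes the same value $g_0>0$ at $\pm\ell$. So $g\ge g_0$ on
$[-\ell,\ell]$ and $0\le g\le g_0$ elsewhere. Consequently
\[
g(y)\cos hy\ge
\begin{cases}
g_0\cos hy,&|y|\le3\ell,\\
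g_0(\cos hy-1),&|y|>3\ell .
\end{cases}
\]
Integrate against $e^{-my^2/2}$. The standard Gaussian measure of
$\{|y|>\theta\}$ is less than $e^{-\theta^2/2}$, so \eqref{E:cos} gives
$e^{-h^2/(2m)}<e^{-9m\ell^2/2}$. This says that $h^2>3\pi m/2$.
\end{proof}

\begin{lem}\label{L:one}
If $F_1(\xi)=0$, then $|\Im\xi|>3$.
\end{lem}

\begin{proof}
Put $\gamma=\alpha+\beta$. Two integrations by parts give
\begin{equation}\label{E:F1}
\sin\alpha\sin\beta\,(1+\xi^2)F_1(\xi)
=e^{-\beta\xi}\sin\alpha+e^{\alpha\xi}\sin\beta-\sin\gamma .
\end{equation}
Suppose that $\xi=-x-ih$ is a zero with $0<h\le3$. By Lemma \ref{L:gauss},
$h>2$ and $\pi<h\gamma<3\pi$. With $A=e^{x\beta}\sin\alpha$ and
$B=e^{-x\alpha}\sin\beta$ we have
$Ae^{ih\beta}+Be^{-ih\alpha}=\sin\gamma$. Multiplying by $e^{ih\alpha}$ or
$e^{-ih\beta}$ and taking imaginary parts, we obtain
\begin{equation}\label{E:sines}
A\sin h\gamma=\sin\gamma\sin h\alpha,\qquad
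B\sin h\gamma=\sin\gamma\sin h\beta .
\end{equation}

So $\sin h\alpha$, $\sin h\beta$, $\sin h\gamma$ have the same sign. If they
vanish, then $h\alpha=h\beta=\pi$ and $-A-B=\sin\gamma$, which is impossible.
If they are negative, then $h\alpha,h\beta>\pi$, so $2\pi<h\gamma<3\pi$ and
$\sin h\gamma>0$, again impossible. Hence they are positive and
$h\gamma>2\pi$. Assuming by symmetry that $\alpha\ge\beta$, we conclude that
\[
0<\beta<\pi/h,\qquad 2\pi/h<\alpha<\gamma<\pi .
\]

Let $g(y)=\log\dfrac{\sin hy}{h\sin y}$. By \eqref{E:sines},
$x\beta=g(\alpha)-g(\gamma)$ and $-x\alpha=g(\beta)-g(\gamma)$. Therefore
\begin{equation}\label{E:gid}
\gamma g(\gamma)-\alpha g(\alpha)=\beta g(\beta).
\end{equation}
On $(0,\pi/h)$ we have $\sin hy<h\sin y$. There $g<0$, $g(0+)=0$ and
$g''=\sin^{-2}y-h^2\sin^{-2}hy<0$, so also $g'<0$. In particular the right
side of \eqref{E:gid} is negative.

For $\alpha\le y\le\gamma$ set $\phi=3\pi/h-y$. Then
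$0<\pi-y\le\phi<\pi/h<\pi/2$ and $\phi<y$. It follows that $g(y)\ge g(\phi)$
and
\[
g'(y)=-h\cot h\phi+\cot(\pi-y)\ge-g'(\phi)>0 .
\]
Thus $(yg(y))'\ge g(\phi)-\phi g'(\phi)\ge0$, the last step by concavity. So
the left side of \eqref{E:gid} is nonnegative, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:kernel}, part (iii)]
The lower bounds follow from Lemmas \ref{L:gauss} and \ref{L:one}, because
$\sqrt{3\pi}>3$. If $\alpha=\beta$, then \eqref{E:F1} vanishes at
$\xi=-i(2\pi/\alpha-1)$, a zero already found in \cite{BV}. It tends to $-3i$
as $\alpha\to\pi/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:kernel}, part (iv)]
Let $m=n-1\ge2$. Since $(e^{iy}\sin y)^{m+1}$ has derivative
$(m+1)e^{i(m+2)y}\sin^my$, we have
\begin{equation}\label{E:value}
F_m(-i(m+2))=\frac{e^{-i\alpha}\sin\alpha+e^{i\beta}\sin\beta}{m+1}
=\frac{\sin(\alpha+\beta)}{m+1}\,e^{i(\beta-\alpha)} .
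\end{equation}
For $0<\mu\le1$ take $\alpha=\mu\pi/6$ and $\beta=5\mu\pi/6$, and put
$E_\mu(h)=F_m(-ih)$. Suppose that no $E_\mu$ with $\mu<1$ vanishes in the strip
$|\Re h|<m+2$.

For $\mu<1$ let $\Theta(\mu)$ be the change in $\arg E_\mu$ along $[0,m+2]$.
It is continuous in $\mu$ and tends to $0$ with $\mu$. By \eqref{E:value} it is
congruent to $\beta-\alpha$ modulo $2\pi$. Hence $\Theta(\mu)=2\pi\mu/3$.

At $\mu=1$ we have $\psi=2\cos(v-\pi/3)$, and
\[
E_1(h)=\frac{\pi\,m!\;e^{i\pi h/3}}
{\Gamma(1+\frac{m+h}2)\,\Gamma(1+\frac{m-h}2)} .
\]
The only zero of $E_1$ near $[0,m+2]$ is a simple one at $m+2$. By Hurwitz's
theorem $E_\mu(h)=(h_\mu-h)Q_\mu(h)$ for $\mu$ near $1$. Here $h_\mu\to m+2$,
and on $[0,m+2]$ the $Q_\mu$ tend uniformly to $e^{i\pi h/3}$ times a positive
function. Our supposition forces $\Re h_\mu\ge m+2$. So $\arg(h_\mu-h)$ starts
at $o(1)$ and stays in $[-\pi/2,\pi/2]$. Letting $\mu\to1$ we obtain
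\[
\frac{2\pi}3\ge\frac{(m+2)\pi}3-\frac\pi2\ge\frac{5\pi}6 ,
\]
which is false. Thus $H<m+2=n+1$ for some $\mu<1$.

Now fix $\alpha,\beta$. For $v<0$ we have $\log\psi\le v\cot\alpha-v^2/2$, and
$\log\psi=v\cot\alpha-v^2/(2\sin^2\alpha)+O(v^3)$. For $v>0$ we have
$\log\psi\le-v\cot\beta-v^2/2$. Substituting $v=-y/\sqrt m$ and using dominated
convergence, we get, locally uniformly in $\omega\in\CC$,
\[
\sqrt m\,F_m(m\cot\alpha+\sqrt m\,\omega)\longrightarrow
\int_0^\infty e^{y\omega-y^2/(2\sin^2\alpha)}dy .
\]
The limit has order at most two and behaves like $1/|\omega|$ as
$\omega\to-\infty$. It is therefore not the exponential of a polynomial, and
it has a zero $\omega_0$. By Hurwitz's theorem
$H\le(|\Im\omega_0|+o(1))\sqrt n$.
\end{proof}

\section{Estimates near the diagonal}\label{S:diag}

We do not seek pointwise bounds near the edge. It will be enough to estimate
the $L^1$ norm of the kernel along orbits of the rotations and translations.

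\begin{lem}\label{L:plane}
Let $G\subset\RR^2$ be an open convex set containing an open parallelogram
$\Pi$ centered at $0$. Let $f(\xi)=\bigl(\int_Ge^{\xi\cdot y}dy\bigr)^{-1}$,
with $1/\infty=0$, and assume that $f$ is continuous. Then
$\|\hat f\|_{L^1}\le C/|\Pi|$ with an absolute constant $C$.
\end{lem}

\begin{proof}
After a linear change of variables, $\Pi=(-1,1)^2$. Then
$f(\xi)\lesssim e^{-|\xi|/2}$, and $f$ is log-concave by H\"older's inequality.

We first show that $f$ is Lipschitz. Fix $\xi$ with $f(\xi)>0$, and let
$g(y_1)$ be the integral of $e^{\xi\cdot y}$ over the slice of $G$ above $y_1$.
Then $g(0)\ge2$, and $g$ is log-concave by Pr\'ekopa's theorem on marginals
(see \cite{BL}). Compare $g$ on $(0,\infty)$ with the exponential having the
same value at $0$ and the same integral. The difference changes sign at most
once, from plus to minus, so
\[
g(0)\int_0^\infty y_1\,g\,dy_1\le\Bigl(\int_0^\infty g\,dy_1\Bigr)^2 .
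\]
The same applies on $(-\infty,0)$. Hence
$|\partial_1f|=|\int y_1g|/(\int g)^2\le\frac12$, and likewise
$|\partial_2f|\le\frac12$.

For $h\in\RR^2$ put $f_\pm=f(\cdot\pm h)$ and $E=f_+-2f+f_-$. By
log-concavity,
\[
E\le\bigl(\sqrt{f_+}-\sqrt{f_-}\bigr)^2
\lesssim|h|^{1/2}\bigl|\sqrt{f_+}-\sqrt{f_-}\bigr| .
\]
The function $\sqrt f$ is unimodal on every line and decays exponentially, so
$\|\sqrt{f_+}-\sqrt{f_-}\|_1\lesssim|h|$. Since $\int E=0$, we deduce that
$\|E\|_1\lesssim|h|^{3/2}$. Also $\|E\|_\infty\lesssim|h|$, and so
$\|E\|_2^2\lesssim|h|^{5/2}$.

Take $h=(1/R,0)$ and $h=(0,1/R)$. Plancherel's theorem gives
$\int_{R\le|x|\le2R}|\hat f|^2\lesssim R^{-5/2}$, whence
$\int_{R\le|x|\le2R}|\hat f|\lesssim R^{-1/4}$. Sum over $R=1,2,4,\dots$, and
use $|\hat f|\lesssim1$ on the unit disc.
\end{proof}

\begin{lem}\label{L:orbit}
Let $b\in J$, $0\le r<\psi(b)$ and $\Delta=\psi(b)-r$. Put
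\[
W=\frac1{\Delta^{3/2}\psi(b)^{1/2}}+\frac1{\Delta(\Delta+|b|)} .
\]
Then
\[
\int_\RR\int_0^{2\pi}\bigl|\partial_\lambda^k\partial_\sigma^l
\KK_2(re^{i\phi},y+ib)\bigr|\,d\phi\,dy\le C_{k,l}\,\Delta^{-k-l}\,W .
\]
\end{lem}

\begin{proof}
On a bidisc of radius $c\Delta$ about $(\lambda,\sigma)$, the quantity $W$
varies by a bounded factor. So Cauchy's formula reduces us to $k=l=0$. The
integral then increases with $r$ by subharmonicity, while $W$ varies by a
bounded factor for $r\le\psi(b)/2$. We may therefore assume $r\ge\psi(b)/2$.

Apply Lemma \ref{L:plane} to
\[
G=\{(y_1,y_2);\ b-y_2\in J,\ y_1<\log(\psi(b-y_2)/r)\}.
\]
Here $f(m,x)=mr^me^{-bx}/F_m(x)$ for real $m>0$, and $f=0$ for $m\le0$. This
function is continuous, and it is integrable on $\ZZ\times\RR$ by
\eqref{E:conv}. By \eqref{E:series} and Poisson summation,
$\lambda\KK_2(\lambda,\sigma)$ is a constant times the periodization in $\phi$
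of $\hat f(-\phi,-y)$. Our integral is thus $\lesssim1/(r|\Pi|)$ for any
admissible $\Pi$.

Let $\epsilon=\log(\psi(b)/r)\ge\Delta/\psi(b)$, let $\mu=(\log\psi)'(b+)$, and
let
\[
\ell=c\min\{\sqrt{\Delta\psi(b)},\ \Delta+|b|\}
\]
with $c$ small. Since $\ell\le c\psi(b)$, the interval $|v-b|\le\ell$ lies in
$J$. On it $|(\log\psi)''|\lesssim\psi(b)^{-2}$, apart from a fixed jump of
$(\log\psi)'$ at $0$. The jump matters only if $|b|\le\ell$, and then
$\ell\le2c\Delta$. Therefore, for $|y_2|\le\ell$,
\[
|\log\psi(b-y_2)-\log\psi(b)+\mu y_2|\le Cc\,\Delta/\psi(b)\le\epsilon/2 .
\]
So $G$ contains $\Pi=\{|y_2|<\ell,\ |y_1+\mu y_2|<\epsilon/2\}$. Finally
$r|\Pi|=2r\ell\epsilon\ge\ell\Delta\gtrsim1/W$.
\end{proof}

We now apply Schur's test, as Forelli and Rudin \cite{FR} did on the ball.

\begin{prop}\label{P:schur}
The kernel
\[
K^*(t,\tau)=\Delta^2\sum_{k+l\le2}
|\partial_\lambda^k\partial_\sigma^l\KK_n(\lambda,\sigma)|
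\]
defines a bounded operator on $L^p(D)$ for $1<p<\infty$.
\end{prop}

\begin{proof}
The kernel is symmetric by \eqref{E:sym}. So it suffices to prove, for
$0<\eta<1/2$ and $\omega(t)=(\rho(\rho+|v|))^{-\eta}$, that
\begin{equation}\label{E:schur}
\int_DK^*(t,\tau)\,\omega(\tau)\,dV_\tau\lesssim\omega(t).
\end{equation}
By unitary invariance assume $t'=(|t'|,0,\dots,0)$. Write $\rho=\rho(t)$,
$\tilde v=\Im\tau_n$ and $\tilde\rho=\psi(\tilde v)-|\tau_1|^2$. Then
$b=(v+\tilde v)/2$ and
\[
\Delta=\psi(b)-|t'||\tau_1|\ge(\rho+\tilde\rho)/2 .
\]

The kernel does not depend on $\tau''=(\tau_2,\dots,\tau_{n-1})$, and
\[
\omega(\tau)\le(1-|\tau''|^2/\tilde\rho)^{-2\eta}\,\tilde\omega,\qquad
\tilde\omega:=(\tilde\rho(\tilde\rho+|\tilde v|))^{-\eta}.
\]
Integrating $\omega$ in $\tau''$ therefore gives at most
$C\tilde\rho^{\,n-2}\tilde\omega\lesssim\Delta^{n-2}\tilde\omega$. By
\eqref{E:sym} and Lemma \ref{L:orbit}, integrating $K^*$ in $\arg\tau_1$ and
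$\Re\tau_n$ gives at most $C\Delta^{2-n}W$. So the left side of
\eqref{E:schur} is $\lesssim\iint W\tilde\omega\,d\tilde\rho\,d\tilde v$. We
treat the two terms of $W$ separately, using in both cases
\begin{equation}\label{E:beta}
\int_0^\infty\frac{y^{-\eta}\,dy}{x+y}=C_\eta\,x^{-\eta}.
\end{equation}

\emph{First term.} Choose $i$ with $\psi(b)=\psi_i(b)$. Then
\[
2\psi(b)\Delta\ge\psi(b)^2-|t'|^2|\tau_1|^2
\ge\psi_i(b)^2-\psi_i(v)\psi_i(\tilde v)
\ge\sin^2\frac{v-\tilde v}2 .
\]
Fix $\tilde\rho$ and consider those $\tilde v$ with $T\le\Delta<2T$, where
$T\ge(\rho+\tilde\rho)/4$ is a power of $2$. Put $\ell=\sqrt{T(\psi(v)+T)}$.
Since $\psi(b)\lesssim\psi(v)+|v-\tilde v|$, the last display gives
$|v-\tilde v|\le C\ell$. Since $\psi(b)\ge\max\{\psi(v)/2,T\}$, the first term
of $W$ is $\lesssim1/(T\ell)$. Moreover $\ell\ge\rho/4$, so
\[
\int_{|\tilde v-v|\le C\ell}|\tilde v|^{-\eta}d\tilde v
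\lesssim\ell(\ell+|v|)^{-\eta}\lesssim\ell(\rho+|v|)^{-\eta}.
\]
After summing over $T$, the integral in $\tilde v$ is
$\lesssim(\rho+|v|)^{-\eta}\tilde\rho^{-\eta}/(\rho+\tilde\rho)$. Now apply
\eqref{E:beta}.

\emph{Second term.} Let $v^\pm=\max\{\pm v,0\}$, $X=\rho+v^+$ and
$Y=\rho+v^-$, and define $\tilde X,\tilde Y$ likewise. From
$\psi_1-\psi_2=(\cot\alpha+\cot\beta)\sin v$ we get $\psi_1-\psi\approx v^+$
and $\psi_2-\psi\approx v^-$ on $J$. Concavity of $\psi_1$ then gives
\[
\Delta+b^+\approx\psi_1(b)-|t'||\tau_1|\gtrsim X+\tilde X,
\]
and similarly $\Delta+b^-\gtrsim Y+\tilde Y$. The map
$(\tilde\rho,\tilde v)\mapsto(\tilde X,\tilde Y)$ is injective and preserves
area. So the second term contributes at most a constant times
\[
\int_0^\infty\!\!\int_0^\infty
\frac{(\tilde X\tilde Y)^{-\eta}\,d\tilde X\,d\tilde Y}
{(X+\tilde X)(Y+\tilde Y)}=C_\eta^2\,\omega(t).\qedhere
\]
\end{proof}

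\section{Regularity for the Bergman projection}\label{S:reg}

Throughout this section $1<p<\infty$, $p'=p/(p-1)$, and
\[
a=s+(n+1)\Bigl(\frac12-\frac1p\Bigr).
\]
The spaces $L^p_s(\Omega)$ form a complex interpolation scale and are the usual
Sobolev spaces for integer $s$ \cite[\S2]{JK}. We need two further known facts.

\medskip
(a) If $g$ is harmonic on $\Omega$ and $k\ge s\ge0$ with $k$ an integer, then
\begin{equation}\label{E:JK}
\|g\|_{s,p}\approx\sum_{l\le k}\|\delta^{k-s}\nabla^lg\|_p .
\end{equation}
For $k-1\le s\le k$, with unweighted lower order terms, this is
\cite[Theorem 4.2]{JK}, valid on any bounded Lipschitz domain. The stated form
follows from the interior estimate
$\|\delta^{\mu+1}\nabla g\|_p\lesssim\|\delta^\mu g\|_p$ and Hardy's inequality
$\|\delta^\mu g\|_p\lesssim\|\delta^{\mu+1}(|\nabla g|+|g|)\|_p$, $\mu\ge0$.

\medskip
(b) If $0\le s<2/p$, then for all $f\in L^p_s(\Omega)$,
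\begin{equation}\label{E:hardy}
\|d^{-s}f\|_p\lesssim\|f\|_{s,p}.
\end{equation}
Indeed, $\||x|^{-s}f\|_{L^p(\RR^2)}\lesssim\|f\|_{L^p_s(\RR^2)}$ in this range
\cite{SW}. Near the edge, $(r_1,r_2)$ is part of a smooth coordinate system.
One applies the planar inequality on slices, using
$L^p_s(\RR^{2n})\subset L^p(\RR^{2n-2};L^p_s(\RR^2))$.

\bigskip
\centerline{\bf Positive results}
\medskip

\begin{prop}\label{P:weighted}
If $0\le s\le2$ and $|a|<H/2$, then
$\|\BP f\|_{s,p}\lesssim\|\delta^{-s}f\|_p$ for $f\in L^2(\Omega)$.
\end{prop}

\begin{proof}
By \eqref{E:JK} it suffices to bound on $L^p(\Omega)$ the kernels
$\delta(z)^{2-s}|\nabla_z^kK_\Omega(z,\zeta)|\delta(\zeta)^s$, $k\le2$.
Transfer them to $L^p(D)$ by the isometry
$g\mapsto(|N|^{(n+1)/p}g)\circ\Psi^{-1}$. By \eqref{E:sizes}, \eqref{E:chain},
\eqref{E:tran} and \eqref{E:mid}, the new kernels are at most a constant times
\[
\Bigl|\frac{N(\zeta)}{N(z)}\Bigr|^a\rho(t)^{2-s}\rho(\tau)^s
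\sum_{l\le2}|\nabla_t^lK_D(t,\tau)|\lesssim e^{2|a||\Re\sigma|}K^*(t,\tau).
\]
Proposition \ref{P:schur} handles the part $|\Re\sigma|\le1$. For the rest,
choose $2|a|<h<H$. The sum in Theorem \ref{T:main} is then empty. By that
theorem and \eqref{E:sym}, the kernel is $O(e^{-(h-2|a|)|\Re\sigma|})$. This is
uniformly integrable in each variable, since $D$ is the product of the $u$-axis
and a bounded set.
\end{proof}

The next step adapts the integration by parts of Bell \cite{Be} to a domain
with an edge. Together with Proposition \ref{P:weighted}, it proves the
sufficiency in Theorem \ref{T:proj}.

\begin{prop}\label{P:bell}
Let $0\le s<2/p$ and $f\in C^\infty(\overline\Omega)$. There is a bounded
function $\tilde f$ with $\BP\tilde f=\BP f$ and
$\|\delta^{-s}\tilde f\|_p\lesssim\|f\|_{s,p}$.
\end{prop}

\begin{proof}
Take a Whitney partition of unity $\{\phi_Q\}$ of $\Omega$, subordinate to
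boundedly overlapping cubes $Q$ on each of which $\delta$ is comparable to the
side length. Let $\pi_Q$ be the orthogonal projection of $L^2(Q)$ onto the
affine functions, and put $g=\sum\phi_Q\pi_Qf$. Then
\begin{align*}
\|\delta^{-\mu}(f-g)\|_p&\lesssim\|f\|_{\mu,p}&&(0\le\mu\le2),\\
\|\delta^{k-\mu}\nabla^kg\|_p&\lesssim\|f\|_{\mu,p}&&(0\le\mu\le k\le2).
\end{align*}
At the endpoint values of $\mu$ these follow cube by cube, from equivalence of
norms on affine functions and Poincar\'e's inequality. The other values follow
by interpolation. The same local estimates show that $g,\nabla g,\nabla^2g$ are
bounded. Since $d$ is comparable to a constant on each cube, they also give
\[
\|d^{-s}g\|_p\lesssim\|d^{-s}f\|_p,\qquad
\|d^{1-s}\nabla g\|_p\lesssim\|d^{1-s}\nabla f\|_p .
\]
It follows that
\begin{equation}\label{E:three}
\bigl\|\delta^{2-s}\bigl(|\nabla^2g|+d^{-1}|\nabla g|+d^{-2}|g|\bigr)\bigr\|_p
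\lesssim\|f\|_{s,p}.
\end{equation}
For the last term we have used \eqref{E:hardy}. For the middle term we use
$\delta^{2-s}d^{-1}\lesssim\delta^{1-s}$ if $s\le1$. If $s>1$ we use
$\delta^{2-s}d^{-1}\lesssim d^{1-s}$ and apply \eqref{E:hardy} to $\nabla f$.

Let $r=r_1r_2/d$. Then $r\approx\delta$ and $|\nabla^kr|\lesssim d^{1-k}$ for
$k\ge1$. By transversality,
$\partial r=(r_2^2\,\partial r_1+r_1^2\,\partial r_2)/d^2$ is bounded away from
zero near $\partial\Omega$. Let $\chi$ be a smooth cutoff supported in that
region, with $1-\chi\in C_0^\infty(\Omega)$. Define
\[
\mathcal LG=\sum_{i=1}^n\frac{\partial}{\partial z_i}
\Bigl(\frac{\chi\,\overline{r_{z_i}}}{\sum_k|r_{z_k}|^2}\,G\Bigr),
\qquad\text{so that}\quad\mathcal L(rG)=\chi G+r\mathcal LG .
\]
Put $g_1=g-\mathcal L(rg)$ and $g_2=g_1-\frac12\mathcal L(rg_1)$. Near
$\partial\Omega$ we have $g_1=-r\mathcal Lg$ and
$g_2=\frac12r^2\mathcal L^2g$. So $g_1,g_2$ are bounded, and \eqref{E:three}
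gives $\|\delta^{-s}g_2\|_p\lesssim\|f\|_{s,p}$.

Finally, $g-g_2=\mathcal L(rG)$ with $G=g+g_1/2$ bounded. Let $\vartheta$ be
smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For
holomorphic $\Phi\in L^2(\Omega)$,
\[
\int_\Omega\vartheta(r/\epsilon)\,\mathcal L(rG)\,\overline\Phi
=-\int_\Omega\frac r\epsilon\,\vartheta'(r/\epsilon)\,\chi G\,\overline\Phi
\longrightarrow0\qquad(\epsilon\to0).
\]
Thus $\BP(g-g_2)=0$, and we take $\tilde f=f-g+g_2$.
\end{proof}

\bigskip
\centerline{\bf Negative results}
\medskip

The reason for the restriction $s<2/p$ is that near the edge $\BP$ converts
oscillation in $z'$ into oscillation in $z_n$. Near $q_0$ the natural scale in
$z_n$ is the square of the scale in $z'$, so the Sobolev norm charges much more
for the second kind. We first make this conversion quantitative.

Write $\Omega=\{|z'|^2<R(z_n)\}$, where $R(z_n)=\min_ir_i(0,z_n)$, and let
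$x=\Re z_n$. Fix a smooth function $0\le\chi(x)\le1$ which equals $1$ for
$x\le1/8$ and $0$ for $x\ge1/4$.

\begin{lem}\label{L:mode}
Let $s\ge0$. For large $j$, every holomorphic function
$\Phi=z_1^j\phi(z_n)$ on $\Omega$ satisfies
\[
\|\chi R^{-s}\Phi\|_p\le Cj^{-s}\|\Phi\|_{s,p},
\]
with $C$ independent of $j$.
\end{lem}

\begin{proof}
Let $\Lambda=\{R>0\}\subset\CC$ and $A=jp/2+n-1$. For $\mu\ge0$ and $G$ on
$\Lambda$, polar coordinates in $z'$ give
\begin{equation}\label{E:polar}
\int_\Omega(R-|z'|^2)^\mu\,|z_1^jG(z_n)|^p=c_{j,\mu}\int_\Lambda|G|^pR^{A+\mu}.
\end{equation}
For fixed $\mu$,
$c_{j,\mu}/c_{j,0}=A\int_0^1y^{A-1}(1-y)^\mu dy\approx j^{-\mu}$.

Suppose that $G$ is smooth and vanishes for $x\ge1/4$. Where $x\le1/4$ we have
$R_x=1-2x\ge1/2$. On a horizontal segment of $\Lambda$ from an interior point
to $x=1/4$, integration by parts gives, for $\nu\ge0$,
\[
\frac{\nu+1}2\int|G|^pR^\nu\le\int|G|^p(R^{\nu+1})_x
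\le p\int|G|^{p-1}|G_x|R^{\nu+1};
\]
the boundary term has the favorable sign. By H\"older's inequality,
\[
\int_\Lambda|G|^pR^\nu\le\Bigl(\frac{2p}{\nu+1}\Bigr)^p
\int_\Lambda|G_x|^pR^{\nu+p}.
\]
Fix an integer $k\ge s$ and apply this $k$ times, starting from $G=\chi\phi$
and $\nu=A-sp\approx j$. Using \eqref{E:polar} with $\mu=0$ and $\mu=(k-s)p$,
we get
\[
\|\chi R^{-s}\Phi\|_p\lesssim
j^{-k}j^{k-s}\|\delta^{k-s}\partial_x^k(\chi\Phi)\|_p .
\]
Now apply \eqref{E:JK}.
\end{proof}

\begin{prop}\label{P:edge}
If $s\ge2/p$, then $\BP$ is not bounded on $L^p_s$.
\end{prop}

\begin{proof}
Suppose that it is. Say that $f$ has type $j$ if it transforms like $z_1^j$
under separate rotations of $z_1,\dots,z_{n-1}$. These rotations commute with
$\BP$, so then $\BP f=z_1^j\phi(z_n)$. For smooth $f$ of large type $j$ and
entire $g$, Lemma \ref{L:mode} gives
\begin{equation}\label{E:pair}
\Bigl|\int_\Omega f\bar g\Bigr|=\Bigl|\int_\Omega(\BP f)\bar g\Bigr|
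\le C\|f\|_{s,p}\bigl(j^{-s}\|R^sg\|_{p'}+\|(1-\chi)g\|_{p'}\bigr).
\end{equation}

On $U$ we use the volume-preserving coordinates $w'\in\CC^{n-1}$ and
$\omega=w_n-|w'|^2\in S$. Let $\kappa=e^{i(\alpha-\beta)/2}$. Then
$\Re\kappa>0$, and $\Re(\kappa\omega)\ge c|\omega|$ on $S$. Put
\[
g(w)=w_1^je^{-j\kappa w_n}=Y(w')e^{-j\kappa\omega},\qquad
Y(w')=w_1^je^{-j\kappa|w'|^2}.
\]
Evaluating Gamma integrals gives $\||w'|^{2s}Y\|_{p'}\lesssim\|Y\|_{p'}$
uniformly in $j$. Since $|w_n|\le|w'|^2+|\omega|$, it follows that
\begin{equation}\label{E:gnorm}
\bigl\||w_n|^sg\bigr\|_{L^{p'}(U)}\lesssim j^{-2/p'}\|Y\|_{p'} .
\end{equation}
By truncating $Y|Y|^{p'-2}$, choose $X\in C_0^\infty(\CC^{n-1})$ of type $j$
with $\|X\|_p=1$ and $\int X\overline Y\ge\frac12\|Y\|_{p'}$. Given
$\varphi\in C_0^\infty(\CC)$, put $f(w)=X(w')\varphi(\omega)$.

We apply \eqref{E:pair} to
$f_\epsilon(z)=f(z'/\sqrt\epsilon,z_n/\epsilon)$ and the corresponding
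$g_\epsilon$, and let $\epsilon\to0$ with $j$ fixed. The dilated domains
$\{\omega-\epsilon|w_n|^2\in S\}$ increase to $U$. Hence
\[
\epsilon^{-n-1}\int_\Omega f_\epsilon\overline{g_\epsilon}\longrightarrow
\int X\overline Y\cdot\int_S\varphi(\omega)\,\overline{e^{-j\kappa\omega}}\,dA .
\]
A derivative of $f_\epsilon$ in $z_n$ costs a factor $\epsilon^{-1}$, while one
in $z'$ costs only $C_X\epsilon^{-1/2}$. So for integers $k\ge0$,
\[
\|f_\epsilon\|_{k,p}\le\epsilon^{\frac{n+1}p-k}
(C_k+C_{k,X}\sqrt\epsilon\,)\|\varphi\|_{L^p_k(\CC)} .
\]
Interpolating the linear map $\varphi\mapsto f_\epsilon$, we get for small
$\epsilon$
\[
\|f_\epsilon\|_{s,p}\le C\epsilon^{\frac{n+1}p-s}\|\varphi\|_{L^p_s(\CC)},
\]
with $C$ independent of $X$ and $j$. Since $R\lesssim|z_n|$, we have
\[
\|R^sg_\epsilon\|_{p'}\lesssim
\epsilon^{s+\frac{n+1}{p'}}\bigl\||w_n|^sg\bigr\|_{L^{p'}(U)} .
\]
The norm of $(1-\chi)g_\epsilon$ obeys the same bound with $U$ replaced by
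$U\cap\{|w_n|\ge1/(8\epsilon)\}$, so it is negligible in the limit.

The powers of $\epsilon$ in \eqref{E:pair} cancel. With \eqref{E:gnorm} we
arrive at
\[
j^2\Bigl|\int_S\varphi(\omega)\,\overline{e^{-j\kappa\omega}}\,dA\Bigr|
\le Cj^{\frac2p-s}\|\varphi\|_{L^p_s(\CC)} .
\]
Since $\int_Se^{-\kappa\omega}dA=\sin(\alpha+\beta)>0$, the left side tends to
$|\varphi(0)|\sin(\alpha+\beta)$ as $j\to\infty$. For $s>2/p$ this is absurd.
For $s=2/p$ it says that evaluation at $0$ is bounded on $L^p_{2/p}(\RR^2)$,
so that the Bessel kernel of order $2/p$ lies in $L^{p'}$. But that kernel is
comparable to $|\omega|^{-2/p'}$ near $0$.
\end{proof}

The following proposition completes the proof of Theorem \ref{T:proj}.

\begin{prop}
If $\BP$ is bounded on $L^p_s$, then $|a|<H/2$.
\end{prop}

\begin{proof}
By Proposition \ref{P:edge}, $s<2/p$. Take $\tau=\Psi(\zeta)$ and the points
$t^l$ from Lemma \ref{L:lower}. The balls of a small fixed radius about the
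$t^l$ are disjoint and relatively compact in $D$.

The function $K_\Omega(\cdot,\zeta)$ is the projection of a radial test
function centered at $\zeta$, so it lies in $L^p_s$. By \eqref{E:hardy} and
\eqref{E:sizes}, $|N|^{-s}K_\Omega(\cdot,\zeta)\in L^p(\Omega)$. Equivalently,
$e^{a|u|}K_D(\cdot,\tau)\in L^p(D)$. The sub-mean value property on our balls
gives $\sum_le^{p(H/2-a)u_l}<\infty$. Hence $a<H/2$.

Next let $\phi$ be a radial test function with integral $1$ and small support,
and put
\[
f_l(z)=N(z)^{-\frac{n+1}2}\phi(\Psi(z)-t^l).
\]
These functions lie in $C_0^\infty(\Omega)$ and have disjoint supports. For
finite sums,
\[
\Bigl\|\sum c_lf_l\Bigr\|_{s,p}\lesssim
\Bigl(\sum|c_l|^pe^{-pau_l}\Bigr)^{1/p}.
\]
For integer orders this follows from \eqref{E:chain}, and in general by
interpolation. By \eqref{E:tran} and the mean value property,
$\BP f_l(\zeta)=N(\zeta)^{-(n+1)/2}K_D(\tau,t^l)$. Since
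$f\mapsto\BP f(\zeta)$ is bounded on $L^p_s$, duality gives
$\sum_le^{p'(H/2+a)u_l}<\infty$. Hence $a>-H/2$.
\end{proof}

\end{document}
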